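\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-monotone MFG in long time: a short proof]{A short proof of the long-time convergence of deterministic Mean Field Games with non-monotone interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
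Bardi and Kouhkouh described the long-time limit of first-order Mean Field Games in $\R^n$ whose cost has the same minimum points for every distribution of the agents. We give a short and elementary proof of their theorem. It compares a trajectory with the path that leaves it at its closest approach to the minima and runs straight to them. This comparison also proves their conjecture that the normalized value function converges, along subsequences, to a solution of the ergodic equation. An example shows that an intermediate statement of the original proof fails when the minimum points are allowed to vary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limit as $T\to+\infty$ of the deterministic Mean Field Game (MFG) system
\begin{equation}\label{ev}
\left\{
\begin{aligned}
 &-\partial_t u^T+\tfrac12|Du^T|^2=F(x,m^T(t)) &&\text{in }\R^n\times(0,T),\\
 &\partial_t m^T-\dive(m^TDu^T)=0 &&\text{in }\R^n\times(0,T),\\
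 &u^T(\cdot,T)=0,\qquad m^T(0)=m_o .
\end{aligned}\right.
\end{equation}
The cost $F$ is defined on $\R^n\times\PP_1(\R^n)$, where $\PP_1(\R^n)$ is the space of probability measures with finite first moment, with the Kantorovich--Rubinstein distance $d_1$. The candidate limits are the solutions $(c,v,m)$ of the ergodic system
\begin{equation}\label{erg}
 c+\tfrac12|\nabla v|^2=F(x,m),\qquad -\dive(m\nabla v)=0\quad\text{in }\R^n,\qquad m\in\PP_1(\R^n),
\end{equation}
and the equilibria of the static game, that is, the measures with
\begin{equation}\label{static}
 \supp(m)\subseteq\argmin F(\cdot,m).
\end{equation}

For monotone costs the limit was studied by Cardaliaguet \cite{C} on the torus and by Cannarsa, Cheng, Mendico and Wang \cite{CCMW} in $\R^n$. Bardi and Kouhkouh \cite{BK} replaced monotonicity by the existence of a nonempty compact set $\A$ such that
\begin{equation}\label{A}
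 \argmin F(\cdot,m)=\A\qquad\text{for all } m\in\PP_1(\R^n).
\end{equation}
Under further assumptions, recalled below, their main result has four parts. They are Theorems 4.10, 4.17, 4.20 and 4.23 of \cite{BK}, whose arXiv version we always refer to. In the last three, $\min F(\cdot,m)$ is assumed to be a constant $c_*$.
\begin{itemize}
\item[(a)] For $0<s\le1$ the measures $m^T(sT)$ form a precompact family. Each limit point as $T\to\infty$ solves \eqref{static} and is part of a solution of \eqref{erg}.
\item[(b)] $u^T(x,sT)/T\to c_*(1-s)$, with an error of order $1/T$.
\item[(c)] The upper and lower semilimits of $u^T(x,sT)-c_*T(1-s)$ are a subsolution and a supersolution of two eikonal equations.
\item[(d)] If $\A$ is a single point and $0<s<1$, then $u^T(\cdot,sT)-c_*T(1-s)$ converges to a solution of the first equation in \eqref{erg}.
\end{itemize}
They also conjectured that for general $\A$ the convergence in (d) holds along subsequences \cite[Section 4.2]{BK}.

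The proof in \cite{BK}, the only one we know of, starts from bounds of \cite{CCMW} on the position and velocity of optimal trajectories, uniform in $T$. It then estimates occupational measures, counts the excursions away from $\A$, and passes to the limit in the supports. The value function is treated by gradient estimates, the stability of viscosity solutions under relaxed semilimits, and a comparison principle.

We replace these steps by a single construction: \emph{follow a curve up to its closest approach to $\A$ in a given time interval, and then go straight to $\A$}. If the interval is long, the straight part is cheap. We use this twice. On $[0,t]$ it shows that an optimal agent spends almost nothing after time $t$, so the agent stays near $\A$ and moves slowly (Lemma \ref{lem:traj}). The population is then almost frozen on $[t,t+h]$, and the same construction on this interval compares $u^T(\cdot,t)$ with the value of a stationary problem (Lemma \ref{lem:val}). These two lemmas contain all the asymptotic analysis.

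The paper is organized as follows. Section \ref{sec:path} lists the assumptions and introduces the straight path. Section \ref{sec:erg} recalls, with proof, how to solve \eqref{erg} when $m$ is supported in $\A$; the solution is denoted by $(c_m,v_m,m)$. In Section \ref{sec:long} we prove (a)--(d), and also the conjecture: if $0<s<1$, $T_k\to\infty$ and $m^{T_k}(sT_k)\to\bar m$, then
\[
 u^{T_k}(\cdot,sT_k)-c_*T_k(1-s)\to v_{\bar m}\qquad\text{locally uniformly in }\R^n .
\]
The endpoint $s=1$ has to be excluded here, as well as in the supersolution half of (c); see Remark \ref{rem:end}. The Appendix concerns \cite[Proposition 4.5]{BK}, an intermediate step towards (a) that is stated without \eqref{A}. We show that it is false in that generality.

We end with the sources of our tools. The straight path appears in \cite[Lemma 4.6]{BK}, where it starts at time $0$. Restarting a cheap control at an intermediate time is a standard device in turnpike theory; see \cite{GHS,HZ} for mean field control. For costs independent of $m$, the convergence of the value function is \cite[Theorem 2.2]{BKe}, and Huang, Kalise and Kouhkouh \cite{HKK} obtain the convergence of trajectories by combining reachability, proved with occupational measures, with Lyapunov stability. Lemma \ref{lem:traj} follows the same two-step pattern. Bounding an action from below by a weighted length is the classical trick of Maupertuis--Jacobi and Modica--Mortola; see, e.g., \cite{M}.

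\section{Assumptions and the straight path}\label{sec:path}

Throughout Sections \ref{sec:path}--\ref{sec:long} we assume \eqref{A}, that $F$ is bounded and continuous in $x$, and that
\begin{equation}\label{Lip}
 |F(x,m)-F(x,m')|\le\Lambda\, d_1(m,m')\qquad\text{for all }x,m,m'.
\end{equation}
We set
\begin{gather*}
 c_m:=\min F(\cdot,m),\qquad \bar F(x,m):=F(x,m)-c_m,\\
 L:=\sqrt{2\sup\bar F},\qquad d(x):=\dist(x,\A),
\end{gather*}
and we also assume that
\begin{equation}\label{H}
 \gamma(r):=\inf\{\bar F(x,m): d(x)\ge r,\ m\in\PP_1(\R^n)\}>0\qquad\text{for all }r>0.
\end{equation}
All these conditions follow from the hypotheses of \cite[Theorem 4.10]{BK}. With $\gamma(0)=0$, the function $\gamma$ is nondecreasing, and
\[
 \gamma(d(x))\le\bar F(x,m)\le L^2/2,\qquad \bar F(\cdot,m)=0\ \text{ on }\A .
\]
Fix $R>0$, as large as we wish, and define
\[
 \eta(h):=\sup\{r\in[0,R]: h\,\gamma(r)\le LR\},\qquad h\ge0 .
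\]
This function is nonincreasing. It tends to $0$ as $h\to\infty$, because $\eta(h)\le r$ as soon as $h\gamma(r)>LR$.

Let $I=[t,T]$ or $I=[t,\infty)$, and let $\mu:I\to\PP_1(\R^n)$ be continuous. The \emph{action} of a curve $y:I\to\R^n$ is
\[
 \int_I\Big[\tfrac12|\dot y(\sigma)|^2+\bar F(y(\sigma),\mu(\sigma))\Big]\dd\sigma .
\]
Curves are always absolutely continuous. The \emph{straight path} from $x$ moves with speed $L$ towards a nearest point of $\A$, and rests there if it arrives before the end of $I$.

\begin{lemma}\label{lem:path}
The following holds for every $I$ and $\mu$.
\begin{itemize}
\item[(i)] The straight path from $x$ has action at most $L\,d(x)$.
\item[(ii)] If $d(y(t))\le R$, the action of $y$ is at most $LR$, and $t+h\in I$, then $d(y(\tau))\le\eta(h)$ for some $\tau\in[t,t+h]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integrand is at most $L^2$ for a time at most $d(x)/L$, and vanishes afterwards.

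(ii) The minimum $r$ of $d(y(\cdot))$ on $[t,t+h]$ satisfies $r\le R$ and $h\gamma(r)\le LR$.
\end{proof}

\section{Ergodic MFG}\label{sec:erg}

As in \cite{BK}, a triple $(c,v,m)$ solves \eqref{erg} if $v$ is a Lipschitz viscosity solution of the first equation, $v$ is differentiable $m$-a.e., and $\int\nabla\phi\cdot\nabla v\dd m=0$ for all $\phi\in C_c^\infty(\R^n)$. For $m\in\PP_1(\R^n)$ let
\begin{equation}\label{vm}
 v_m(x):=\inf\Big\{\int_0^\infty\Big[\tfrac12|\dot y|^2+\bar F(y,m)\Big]\dd\sigma:\ y(0)=x\Big\}.
\end{equation}
By Lemma \ref{lem:path}(i), $0\le v_m\le L\,d$. The next statement is known; see \cite[Theorem 2.1]{BKe} and \cite[Theorem 3.4]{BK}. We include a proof to keep the paper self-contained. The uniqueness part is a variant of Ishii's argument \cite{I}. It characterizes $v_m$, but it is not needed for any of the limits below.

\begin{proposition}\label{prop:erg}
The function $v_m$ is an $L$-Lipschitz viscosity solution of $c_m+\frac12|\nabla v|^2=F(x,m)$ in $\R^n$, and $\nabla v_m=0$ at every point of $\A$. Hence $(c_m,v_m,m)$ solves \eqref{erg} whenever $\supp(m)\subseteq\A$. Moreover, $v_m$ is the only continuous viscosity solution bounded from below of
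\begin{equation}\label{Dir}
 c_m+\tfrac12|\nabla v|^2=F(x,m)\ \text{ in }\R^n\setminus\A,\qquad v=0\ \text{ on }\A .
\end{equation}
\end{proposition}

\begin{proof}
Write the equation as $|\nabla v|=\ell$, with $\ell:=\sqrt{2\bar F(\cdot,m)}\le L$. Running along a segment $[x,x']$ with speed $\lambda>\max_{[x,x']}\ell$ takes action at most $\lambda|x-x'|$. Thus
\[
 |v_m(x)-v_m(x')|\le|x-x'|\max_{[x,x']}\ell .
\]
Since $\ell$ is continuous and vanishes on $\A$, this shows that $v_m$ is an $L$-Lipschitz subsolution with zero gradient on $\A$.

Suppose that $\phi\in C^1$, that $v_m-\phi$ has a local minimum at $x$, and that $|\nabla\phi(x)|<\ell(x)$. Take $\eps>0$ so small that, on the closed ball with center $x$ and radius $\eps$, this minimum is global and $\ell\ge|\nabla\phi|+\eps$. A curve from $x$ with finite action must reach the boundary of this ball, at a first time $\tau$. As $\frac12|\dot y|^2+\frac12\ell(y)^2\ge\ell(y)|\dot y|$, its action is at least
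\[
 \int_0^\tau\ell(y)|\dot y|\dd\sigma+v_m(y(\tau))\ge\eps^2+\phi(x)-\phi(y(\tau))+v_m(y(\tau))\ge\eps^2+v_m(x).
\]
This contradicts \eqref{vm}, so $v_m$ is a supersolution.

For the uniqueness, let $v,\tilde v$ be two solutions of \eqref{Dir} bounded from below, with $v(x_0)>\tilde v(x_0)$. Choose $\theta\in(0,1)$ and $N>0$ so that $z:=\theta N\arctan(v/N)$ satisfies $2a:=z(x_0)-\tilde v(x_0)>0$. Then $z$ is a bounded subsolution of $|\nabla z|\le\theta\ell$ off $\A$. Put $\langle x\rangle:=\sqrt{1+|x|^2}$, and choose first $r>0$ and then $\eps>0$ with
\[
 z-\tilde v<a\ \text{ on }\{d\le r\},\qquad \eps\langle x_0\rangle\le a,\qquad \eps<(1-\theta)\sqrt{2\gamma(r)} .
\]
The function $z(x)-\tilde v(x')-j|x-x'|^2-\eps\langle x'\rangle$ attains a maximum, not smaller than $a$, at some $(x_j,x_j')$. The quantities $j|x_j-x_j'|^2$ and $\langle x_j'\rangle$ are bounded. So, along a subsequence $j\to\infty$, both points tend to some $\bar x$ with $(z-\tilde v)(\bar x)\ge a$, whence $d(\bar x)>r$. For large $j$ the viscosity inequalities give
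\[
 \ell(x_j')-\eps\le2j|x_j-x_j'|\le\theta\ell(x_j).
\]
In the limit $(1-\theta)\ell(\bar x)\le\eps$, against the choice of $\eps$.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}

Let $m_o$ have compact support, and take $R$ so large that $d\le R$ on $\supp(m_o)$. We use solutions of \eqref{ev} in their usual Lagrangian form. This means that $m^T\in C([0,T];\PP_1(\R^n))$,
\begin{gather}
 u^T(x,t)=\inf\Big\{\int_t^T\Big[\tfrac12|\dot y|^2+F(y,m^T(\sigma))\Big]\dd\sigma:\ y(t)=x\Big\},\label{value}\\
 m^T(t)=\Phi^T(\cdot,t)\sharp m_o,\label{flow}
\end{gather}
where $\Phi^T$ is Borel and $\Phi^T(x,\cdot)$ is a minimizer for $u^T(x,0)$, for each $x\in\supp(m_o)$.

In \cite{BK} it is assumed in addition that $F(\cdot,m)$ is bounded in $C^2$ uniformly in $m$ and that $m_o$ has a bounded density. Then \eqref{ev} has solutions in the viscosity and distributional sense, and they have the form \eqref{value}--\eqref{flow}; see \cite[Section 4]{Cnotes} and \cite[Section 4]{CCMW}. This fact concerns a fixed horizon and is also the starting point of \cite{BK}. We make no other use of the two additional assumptions.

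For each $T>0$ let $(u^T,m^T)$ be any solution, and set
\[
 w^T(x,t):=u^T(x,t)-\int_t^Tc_{m^T(\sigma)}\dd\sigma .
\]
The subtracted term does not depend on the curve in \eqref{value}. So $w^T(x,t)$ is the infimum of the action on $[t,T]$, with $\mu=m^T$, over the curves starting at $x$, and the minimizers are the same as in \eqref{value}.

\subsection{Convergence of $m^T$}

The function $\Psi(r):=\int_0^r\sqrt{2\gamma(\xi)}\dd\xi$ is an increasing homeomorphism of $[0,\infty)$, and $\Psi(r)\le Lr$. Therefore
\[
 \rho(t):=\Psi^{-1}\big(2L\eta(t)\big)
\]
is finite, nonincreasing, and tends to $0$ as $t\to\infty$. It depends neither on $T$ nor on the solution.

\begin{lemma}\label{lem:traj}
Let $y$ be a minimizer for $u^T(x,0)$, with $d(x)\le R$. Then, for $0\le t\le t'\le T$,
\[
 d(y(t))\le\rho(t),\qquad |y(t')-y(t)|^2\le2L\eta(t)\,(t'-t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}, the action of $y$ is at most $LR$, and there is $\tau\in[0,t]$ with $d(y(\tau))\le\eta(t)$. On $[\tau,T]$ the minimizer $y$ does at least as well as the straight path from $y(\tau)$, so
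\begin{equation}\label{tail}
 \int_\tau^T\Big[\tfrac12|\dot y|^2+\gamma(d(y))\Big]\dd\sigma\le L\eta(t).
\end{equation}
The second claim follows by the Cauchy--Schwarz inequality. For the first, $d$ is $1$-Lipschitz, so almost everywhere
\[
 \tfrac12|\dot y|^2+\gamma(d(y))\ge\sqrt{2\gamma(d(y))}\,|\dot y|\ge\frac{\mathrm d}{\mathrm d\sigma}\Psi(d(y)).
\]
Integrating over $[\tau,t]$ and using \eqref{tail}, we get
\[
 \Psi(d(y(t)))\le\Psi(d(y(\tau)))+L\eta(t)\le2L\eta(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:m}
For $0\le t\le t'\le T$,
\begin{equation}\label{mest}
 \supp(m^T(t))\subseteq\{d\le\rho(t)\},\qquad d_1\big(m^T(t),m^T(t')\big)\le\sqrt{2L\eta(t)\,(t'-t)} .
\end{equation}
The family of all the measures $m^T(t)$ is precompact in $\PP_1(\R^n)$. If $t_k\le T_k$, $t_k\to\infty$ and $m^{T_k}(t_k)\to\bar m$ weakly-$*$, then $\supp(\bar m)\subseteq\A$, the measure $\bar m$ solves \eqref{static}, and $(c_{\bar m},v_{\bar m},\bar m)$ solves \eqref{erg}.
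\end{theorem}

\begin{proof}
Lemma \ref{lem:traj} and \eqref{flow} give \eqref{mest}. All the measures are supported in the compact set $\{d\le\rho(0)\}$. Hence they form a precompact family, on which weak-$*$ and $d_1$ convergence agree. Finally $\int d(x)\dd\bar m(x)\le\lim_k\rho(t_k)=0$, so $\supp(\bar m)\subseteq\A$. We conclude by \eqref{A} and Proposition \ref{prop:erg}.
\end{proof}

The choice $t_k=sT_k$ with $0<s\le1$ gives statement (a).

\subsection{Convergence of $u^T$}

\begin{lemma}\label{lem:val}
Let $d(x)\le R$, $0\le t\le T$, $h>0$, $m\in\PP_1(\R^n)$, and
\[
 E:=L\eta(h)+2\Lambda h\Big(d_1(m^T(t),m)+\sqrt{2Lh\,\eta(t)}\Big).
\]
Then $w^T(x,t)\le v_m(x)+E$. If $t+h\le T$, then also $v_m(x)\le w^T(x,t)+E$.
\end{lemma}

\begin{proof}
Shift time in \eqref{vm}, so that both control problems start from $x$ at time $t$. By \eqref{Lip}, $\bar F$ is $2\Lambda$-Lipschitz in the measure. So, by \eqref{mest}, on $[t,t+h]\cap[t,T]$ the two running costs differ by at most
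\[
 \delta:=2\Lambda\Big(d_1(m^T(t),m)+\sqrt{2Lh\,\eta(t)}\Big).
\]
By Lemma \ref{lem:path}(i), both infima can be restricted to curves with action at most $LR$. Let $y$ be such a curve for either problem, provided that the time interval of this problem contains $t+h$. Lemma \ref{lem:path}(ii) gives $\tau\le t+h$ with $d(y(\tau))\le\eta(h)$. In the other problem, follow $y$ up to time $\tau$ and then take the straight path, stopping if the horizon is reached. The action of this competitor exceeds that of $y$ by at most $h\delta+L\eta(h)=E$. Now take the infimum over $y$.
\end{proof}

\begin{theorem}\label{thm:u}
For all $x\in\R^n$ and $0\le t\le T$,
\begin{equation}\label{west}
 0\le w^T(x,t)\le L\,d(x).
\end{equation}
If $t_k\to\infty$, $T_k-t_k\to\infty$ and $m^{T_k}(t_k)\to\bar m$, then $w^{T_k}(\cdot,t_k)\to v_{\bar m}$ locally uniformly in $\R^n$.
\end{theorem}

\begin{proof}
Actions are nonnegative, so \eqref{west} follows from Lemma \ref{lem:path}(i). For each fixed $h$, Lemma \ref{lem:val} with $m=\bar m$ gives
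\[
 \limsup_{k\to\infty}\ \sup_{d(x)\le R}|w^{T_k}(x,t_k)-v_{\bar m}(x)|\le L\eta(h).
\]
Let $h\to\infty$, and recall that $R$ is arbitrarily large.
\end{proof}

Suppose now that
\begin{equation}\label{cstar}
 c_m=c_*\qquad\text{for all }m .
\end{equation}
Then $w^T(x,t)=u^T(x,t)-c_*(T-t)$, and \eqref{west} gives statement (b) in the form
\[
 \sup_{0\le s\le1}\Big|\frac{u^T(x,sT)}T-c_*(1-s)\Big|\le\frac{L\,d(x)}T .
\]
The constant $L$ does not exceed the constant $\sqrt{4\sup|F|}$ of \cite{BK}. Theorems \ref{thm:m} and \ref{thm:u}, with $t_k=sT_k$ and $0<s<1$, prove the conjecture recalled in the Introduction.

Statement (c) is a consequence. For $0<s\le1$, let $\underline v(x,s)$ and $\overline v(x,s)$ be the lower and upper limits of $w^T(x,t)$ as $T\to\infty$ and $t/T\to s$, with $t\le T$. Let $F_*(x,s)$ and $F^*(x,s)$ be the corresponding limits of $F(x,m^T(t))$, and let $\Omega_s$ be the set of the corresponding limit points of $m^T(t)$.

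\begin{corollary}\label{cor:semi}
Assume \eqref{cstar}. Then
\[
 \overline v(x,s)=\max_{m\in\Omega_s}v_m(x)\quad(0<s\le1),\qquad
 \underline v(x,s)=\min_{m\in\Omega_s}v_m(x)\quad(0<s<1).
\]
For these values of $s$, in the viscosity sense in $\R^n$,
\[
 c_*+\tfrac12|\nabla_x\overline v|^2\le F^*(x,s),\qquad c_*+\tfrac12|\nabla_x\underline v|^2\ge F_*(x,s).
\]
\end{corollary}

\begin{proof}
For $s<1$ both formulas follow from precompactness and Theorem \ref{thm:u}. For $s=1$, take a sequence that realizes $\overline v(x,1)$ and along which the measures converge to some $m\in\Omega_1$. The first inequality of Lemma \ref{lem:val} gives $\overline v(x,1)\le v_m(x)$. Conversely, let $m=\lim_k m^{T_k}(t_k)$ be any element of $\Omega_1$. For fixed $h$ we have $m^{T_k}(t_k-h)\to m$ by \eqref{mest}. The second inequality, used at time $t_k-h$, gives $v_m(x)\le\overline v(x,1)+L\eta(h)$, and we let $h\to\infty$.

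The two functions are therefore $L$-Lipschitz in $x$. A test function that touches $\overline v(\cdot,s)$ from above at $x$ also touches from above a function $v_m$ that attains the maximum at $x$. The same holds from below for $\underline v(\cdot,s)$. We conclude by Proposition \ref{prop:erg}, since $F_*(x,s)\le F(x,m)\le F^*(x,s)$ for $m\in\Omega_s$.
\end{proof}

\begin{remark}\label{rem:end}
Since $w^T\ge0$ and $w^T(\cdot,T)=0$, we have $\underline v(\cdot,1)\equiv0$. This is not a supersolution outside $\A$, where $F_*\ge c_*+\gamma(d)>c_*$. So the assertion on $\underline v$ in \cite[Theorem 4.20]{BK} must be read with $s<1$. For the same reason, the condition $T_k-t_k\to\infty$ cannot be dropped from Theorem \ref{thm:u}.
\end{remark}

\subsection{The case of a single minimum point}

It remains to prove (d).

\begin{corollary}\label{cor:single}
Assume \eqref{cstar} and $\A=\{x_*\}$, and let $v:=v_{\delta_{x_*}}$. As $T\to\infty$, $m^T(sT)\to\delta_{x_*}$ locally uniformly in $s\in(0,1]$, and
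\[
 u^T(x,sT)-c_*T(1-s)\to v(x)\qquad\text{locally uniformly in }\R^n\times(0,1).
\]
The triple $(c_*,v,\delta_{x_*})$ solves \eqref{erg}. The function $v$ is nonnegative, and it is the only solution bounded from below of \eqref{Dir} with $m=\delta_{x_*}$.
\end{corollary}

\begin{proof}
By \eqref{mest}, $d_1(m^T(t),\delta_{x_*})\le\rho(t)$. So Theorem \ref{thm:u} applies, with $\bar m=\delta_{x_*}$ and $t_k=s_kT_k$, whenever $T_k\to\infty$ and $s_k$ stays in a compact subset of $(0,1)$. The properties of $v$ were proved in Section \ref{sec:erg}.
\end{proof}

\begin{remark}
Besides \eqref{H}, the paper \cite{BK} assumes the gap condition
\begin{equation}\label{gap}
 \bar F(x,m)\ge\delta_o>0\quad\text{for all $m$ and all $x$ outside a compact set }K_o .
\end{equation}
In that case \eqref{H} can be omitted. Indeed, \eqref{gap} already gives $\Psi(r)\to\infty$ as $r\to\infty$, and the proof of Lemma \ref{lem:traj} with $\tau=0$ gives $\Psi(d(y(t)))\le2LR$. So all the measures $m^T(t)$ are supported in one compact set $K\supseteq\A$, and it suffices to take the infimum in \eqref{H} over $m\in\PP_1(K)$. This infimum is positive, by \eqref{gap} and because $\bar F$ is continuous and positive on the compact set $(K_o\cap\{d\ge r\})\times\PP_1(K)$.
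\end{remark}

\section{Appendix: On minima that depend on the measure}

Nothing above depends on this appendix. Here we drop \eqref{A} and set $\A:=\bigcup_m\argmin F(\cdot,m)$. Proposition 4.5 of \cite{BK} assumes the regularity of $F$ and $m_o$ recalled in Section \ref{sec:long}, conditions \eqref{Lip}, \eqref{H} and \eqref{gap} with $\supp(m_o)\subseteq K_o$, and $\bigcap_m\argmin F(\cdot,m)\neq\emptyset$. It asserts that the limit points of $m^T(sT)$, $0<s\le1$, are supported in $\A$.

Its proof rests on \cite[Lemma 4.7]{BK}, where the number of excursions away from $\A$ is bounded. However, the time of the last excursion may depend on $T$. Under \eqref{A}, late excursions are excluded by \eqref{tail}. Without \eqref{A} they do occur.

\begin{proposition}
There are data on $\R$ that satisfy the hypotheses just listed, and solutions of \eqref{ev} with horizons $T_k\to\infty$, such that $m^{T_k}(T_k)$ converges to a measure not supported in $\A$.
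\end{proposition}

\begin{proof}
\emph{The cost.} For $z\in[0,2]$ let $p(z):=z-2z^3$, so that $|p(z)|\le7z$, and let
\[
 G(x,z):=(|x-z|-1)_+^3+p(z)(x-z)+50z .
\]
This function is convex and $C^2$ in $x$. The modulus of the middle term is at most $49z$ if $|x-z|\le7$, and at most $14|x-z|\le\frac12(|x-z|-1)^3$ otherwise. Hence
\begin{equation}\label{G}
 G(x,z)\ge\tfrac12(|x-z|-1)_+^3+z .
\end{equation}
Let $z(m)$ be the barycenter of $m$, truncated to $[0,2]$; it is $1$-Lipschitz for $d_1$. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-100,100]$ and to $0$ outside $[-101,101]$, and set
\[
 F(x,m):=\chi(x)\,G(x,z(m))+(1-\chi(x))\,\frac{(x-102)^2}{1+(x-102)^2}.
\]
Then $F\ge0$ is uniformly bounded in $C^2$ and satisfies \eqref{Lip}. The zero set of $F(\cdot,m)$ is $\{102\}$ if $z(m)>0$, and it is $\A=[-1,1]\cup\{102\}$ if $z(m)=0$. Condition \eqref{gap} holds with $K_o=[-103,103]$ and $\delta_o=1/2$, and \eqref{H} follows by compactness in $(x,z)$. Let $m_o$ be the uniform distribution on $[-1,1]$.

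\emph{The solutions.} For $0<\eps\le1$ let $Z$ solve $\ddot Z=p(Z)$ with $Z(0)=0$ and $\dot Z(0)=\sqrt\eps$. Then $\dot Z^2=\eps+Z^2-Z^4$. So $Z$ increases up to a first time $T=T_\eps$ at which $\dot Z=0$, and $Z(T)^2=(1+\sqrt{1+4\eps})/2$. On $[0,T]$ both $Z$ and $\dot Z$ lie in $[0,2]$. As $\eps\to0$ we have $Z(T)\to1$, and $T\to\infty$ by continuous dependence on the initial data.

Put $\Phi^T(x,t):=x+Z(t)$ for $|x|\le1$, and define $m^T$ and $u^T$ by \eqref{flow} and \eqref{value}. Then $z(m^T(t))=Z(t)$. The curve $y=\Phi^T(x,\cdot)$ satisfies $\ddot y=\partial_xG(y,Z)$ and $\dot y(T)=0$. By convexity, it is optimal among the curves from $x$ that stay in $[-100,100]$. With the substitution $\zeta=Z^2$, its action is at most
\[
 \int_0^T\big[\tfrac12\dot Z^2+57Z\big]\dd t\le Z(T)+\frac{57}2\int_0^{Z(T)^2}\frac{\mathrm d\zeta}{\sqrt{\eps+\zeta-\zeta^2}}\le2+\frac{57\pi}2<92 .
\]
A curve from $x$ that leaves $[-100,100]$ crosses the region $4\le|y|\le100$. There $F\ge\frac12$ by \eqref{G}, so $\frac12\dot y^2+F\ge|\dot y|$, and the action is at least $96$. Thus $\Phi^T(x,\cdot)$ is a minimizer, and $(u^T,m^T)$ is a solution.

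It is also a solution in the PDE sense. The value function $u^T$ solves the first equation of \eqref{ev} in the viscosity sense. On $\supp(m^T(t))$ it is affine in $x$, with slope $\int_t^Tp(Z)\dd\sigma=-\dot Z(t)$, which gives the second equation.

As $\eps\to0$, $m^T(T)$ tends to the uniform distribution on $[0,2]$, which is not supported in $\A$.
\end{proof}

\end{document}
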